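\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LRZ}{\mathcal{L}_{\R,\Z}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\fract}{\mathrm{frac}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}

\title{Reachability in Timed Automata\\ by a Change of Time Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary reachability relation of a timed automaton is definable in
linear arithmetic over the integers and reals, by an existential
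formula that can be computed in exponential time.  We give a short
proof of this theorem.  A monotone change of time scale turns any
reachability question into one in which the duration of the run and
the clock values at its two ends are integers.  Such questions are
answered by counting time units in the ordinary region graph.  If some
clock is never reset, the resulting formula is quantifier-free.
\end{abstract}

\section{Introduction}

The region graph of Alur and Dill~\cite{AD94} decides which locations
of a timed automaton can be reached.  It does not directly say which
configurations can be reached from which: a path in the graph
guarantees a run to some point of its last region, but does not
identify that point.

Comon and Jurski~\cite{CJ99} proved that the reachability relation on
configurations is nevertheless effectively definable in linear
arithmetic over the integers and reals.  Quaas, Shirmohammadi and
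Worrell~\cite[Theorem~10]{QSW17} showed that an existential defining
formula can be computed in exponential time.  The simplest proof known
to us is the later one of Fr\"anzle, Quaas, Shirmohammadi and
Worrell~\cite{FQSW20}.  Both of these proofs build a special automaton
that follows the fractional parts of the clocks symbolically along a
run.

We show that no such automaton is needed.  The paper makes two
contributions:
\begin{itemize}
\item We prove the theorem of~\cite{QSW17}, with the same output
  language and time bound.  The only external result we rely on is the
  classical region construction.
\item Our formula has just two quantifiers, which name the duration of
  the run.  They disappear if some clock is never reset, as is assumed
  throughout~\cite{QSW17}.  This proves the quantifier-free
  strengthening announced there in a footnote.
\end{itemize}

The proof has two steps.  First, with $n$ clocks, the two ends of a
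run are described by $m=2n+2$ instants: the start, the finish, and the
times at which each clock was last zero as seen from either end.  We
deform the time axis so that these instants become integers and every
interval of length $1$ becomes an interval of length $m$.  The only
effect on the automaton is to multiply its constants by $m$.

Second, we cut a run with integer endpoints at the last reset of each
clock.  This gives at most $n+1$ pieces, each of integer duration.
The durations determine the final clock values, so it no longer
matters which point of a region each piece reaches.  The possible
durations of a piece are the lengths of the words accepted by a
one-letter automaton, read off from the region graph.

\subsection{Related Work}

The closest work is~\cite{FQSW20}.  There the initial valuation is
memorised in $n+1$ additional clocks.  The enlarged automaton is
simulated by an infinite-state automaton whose states hold integer
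parts, a zone of fractional parts, and a guess of the clocks still to
be reset.  The simulation is verified by a forward and a backward
induction, a finite bisimulation quotient is taken, and a quantitative
form of Parikh's theorem is applied.  In our proof the change of time
scale removes the need for memorisation, zones, the simulation and its
quotient, and a pigeonhole argument for one-letter automata replaces
Parikh's theorem.  We keep the observation, used
in~\cite{QSW17,FQSW20}, that the final value of a clock is obtained by
counting time from its last reset.

Other treatments of the reachability relation are due to
Dima~\cite{Dima02}, Dang~\cite{Dang03}, Kr\v{c}\'al and
Pel\'anek~\cite{KP05}, and Clemente and Lasota~\cite{CL21}.  Dang's
patterns and the clock difference relations of~\cite{KP05,CL21}
already record how fractional parts at the two ends of a run are
ordered relative to each other.  The same information determines our
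change of time scale.

The individual tools we use are known.  Lemma~\ref{lem:scale} combines
the rescaling of constants in~\cite{AD94} with invariance under
\emph{timed automorphisms}, the increasing bijections of $\R$ that
commute with adding $1$; see Boja\'nczyk and Lasota~\cite{BL12} and
Clemente, Lasota and Pi\'orkowski~\cite{CLP22}.  Bruy\`ere, Dall'Olio
and Raskin~\cite{BDR08} showed that the durations of runs between
regions are definable in linear arithmetic, and
Lemma~\ref{lem:durations} is an integer version of this.
Lemma~\ref{lem:unary} is due to Chrobak and
Martinez~\cite{Chrobak86,Martinez02}, with a correction by
To~\cite{To09}.  What we add is the choice of a time scale that
depends on the endpoints (Proposition~\ref{prop:integer}), and the
observation that the region graph then suffices.

\subsection{Organisation}

Section~\ref{sec:defs} fixes definitions.  Sections~\ref{sec:scale}
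and~\ref{sec:integer} carry out the two steps.  The appendix proves
Lemma~\ref{lem:unary}, for completeness, and sharpens the time bound.

\section{Main Definitions and Results}\label{sec:defs}

\subsection{Timed Automata}

A \emph{timed automaton} $\A=\tuple{L,\X,E}$ has a finite set $L$ of
locations, clocks $\X=\{x_1,\ldots,x_n\}$, and a finite set $E$ of
edges.  An edge consists of a source location, a guard, a set
$\lambda\subseteq\X$ of clocks to reset, and a target location.  A
\emph{guard} is a conjunction, possibly empty, of constraints
$x_i\sim k$ with ${\sim}\in\{<,=,>\}$ and $k\in\N$ written in binary.
We write $|\A|$ for the size of $\A$, and $m\A$ for the automaton
obtained by multiplying every constant by $m$.

A \emph{configuration} $\tuple{\ell,\nu}$ is a location together with
a valuation $\nu\in\R_{\ge0}^n$.  A \emph{delay} of length $d\ge0$
adds $d$ to every clock.  A \emph{discrete transition} takes no time:
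it follows an edge whose guard is satisfied and sets the clocks in
$\lambda$ to zero.  A \emph{run} is a finite, possibly empty, sequence
of consecutive delays and discrete transitions.  Its \emph{duration}
is the sum of its delays.

\subsection{Linear Arithmetic}

We use the two-sorted first-order language $\LRZ$ of~\cite{QSW17}.
Real terms are built from real variables and rational constants using
$+$ and $-$.  Integer terms are built likewise from integer variables
and integer constants.  The atomic formulas are inequalities $t\le t'$
between terms of the same sort, and congruences $t\equiv t'\pmod p$
between integer terms.

A \emph{progression} is a set $b+p\N$ with $b,p\in\N$.  Membership of
an integer term $t$ in it is expressed by $t=b$ if $p=0$, and
otherwise by $t\ge b\wedge t\equiv b\pmod p$.  The following is proved
in Appendix~\ref{app:unary}.

\begin{lemma}\label{lem:unary}
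Given a nondeterministic finite automaton over a one-letter alphabet,
possibly with $\varepsilon$-transitions, one can compute in polynomial
time a list of progressions whose union is the set of lengths of the
accepted words.
\end{lemma}

\subsection{Definability of the Reachability Relation}

Fix locations $\ell,\ell'$ for the rest of the paper.  Let
$\bs z,\bs z'$ be $n$-tuples of integer variables and $\bs r,\bs r'$
be $n$-tuples of real variables.  A formula
$\varphi(\bs z,\bs r,\bs z',\bs r')$ \emph{defines reachability from
$\ell$ to $\ell'$} if, for all valuations $\nu,\nu'$, there is a run
from $\tuple{\ell,\nu}$ to $\tuple{\ell',\nu'}$ exactly when
\[
 \varphi\bigl(\floor{\nu},\fract(\nu),\floor{\nu'},\fract(\nu')\bigr)
\]
holds.  Integer and fractional parts are taken componentwise.
Theorem~\ref{thm:main} states that an existential such formula can be
computed in exponential time.

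\begin{example}\label{ex:one}
We borrow a running example from~\cite{QSW17}.  Let $\A$ have two
clocks and a single edge, from $\ell$ to $\ell'\neq\ell$, with guard
$0<x_1<1$ and resetting $x_1$.  A run from $\tuple{\ell,\nu}$ to
$\tuple{\ell',\nu'}$ must take the edge after time
$\delta=\nu'_2-\nu'_1-\nu_2$.  It exists if and only if $\delta\ge0$
and $0<\nu_1+\delta<1$.
\end{example}

\section{Changing the Time Scale}\label{sec:scale}

\subsection{Timestamps}

At absolute time $t\in\R$, we represent a valuation $\nu$ by the
\emph{timestamps} $u_i=t-\nu_i$, and write $\nu=t-\bs u$.  A timestamp
does not change during a delay, and a reset sets it to the current
time.

Put $m=2n+2$.  Let $\Reach(\A)\subseteq\R^m$ be the set of tuples
$(s,\bs u,s',\bs u')$ such that $\A$ has a run of duration $s'-s$ from
$\tuple{\ell,s-\bs u}$ to $\tuple{\ell',s'-\bs u'}$.

\begin{lemma}\label{lem:scale}
Let $f:\R\to\R$ be an increasing bijection with $f(t+1)=f(t)+m$ for
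all $t$.  Then $(a_1,\ldots,a_m)\in\Reach(\A)$ if and only if
$(f(a_1),\ldots,f(a_m))\in\Reach(m\A)$.
\end{lemma}

\begin{proof}
Regard a run as a sequence of triples consisting of a location, the
current time $t$, and timestamps $u_1,\ldots,u_n\le t$.  A delay
replaces $t$ by any $t'\ge t$.  An edge requires $t\sim u_i+k$ for
each constraint $x_i\sim k$ in its guard, and replaces $u_i$ by $t$
for each clock $x_i$ that it resets.  Now $t\le t'$ if and only if
$f(t)\le f(t')$, and
\[
  t\sim u_i+k \iff f(t)\sim f(u_i)+mk .
\]
So applying $f$ to $t$ and to every $u_i$ is a bijection on triples
that maps the transitions of $\A$ exactly onto those of $m\A$.
\end{proof}

\subsection{Making the Endpoints Integers}

For $\bs a\in\R^m$ define $\widehat{\bs a}\in\Z^m$ by
\begin{equation}\label{eq:hat}
  \widehat a_i=\sum_{j=1}^m\floor{a_i-a_j}.
\end{equation}

\begin{proposition}\label{prop:integer}
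For every $\bs a\in\R^m$, we have $\bs a\in\Reach(\A)$ if and only if
$\widehat{\bs a}\in\Reach(m\A)$.
\end{proposition}

\begin{proof}
The set $P=\{a_1,\ldots,a_m\}+\Z$ has finitely many points in each
bounded interval.  For $t\in P$ put $f(t)=\sum_{j=1}^m\floor{t-a_j}$.
Then $f(t+1)=f(t)+m$.  Moreover $f$ is strictly increasing on $P$: if
$t<t'$ and $t'\in a_j+\Z$, then the $j$-th summand is larger at $t'$
than at $t$, and no summand is smaller.  Extend $f$ to $\R$ by linear
interpolation between consecutive points of $P$.  Since $P+1=P$, the
extension is an increasing bijection that still satisfies
$f(t+1)=f(t)+m$.  As $f(a_i)=\widehat a_i$, the claim follows from
Lemma~\ref{lem:scale}.
\end{proof}

Only the endpoints are made integers.  The run of $m\A$ between them
still takes place in dense time.  Unlike digitisation~\cite{HMP92},
the reduction therefore needs no restriction on strict guards.

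\begin{example}\label{ex:two}
In Example~\ref{ex:one}, consider going from $\nu=(0.6,0)$ to
$\nu'=(1.2,1.5)$ in time $1.5$.  Starting at time $0$, we have
\begin{align*}
  \bs a&=(0,\,-0.6,\,0,\,1.5,\,0.3,\,0),\\
  \widehat{\bs a}&=(-3,\,-7,\,-3,\,6,\,-2,\,-3).
\end{align*}
The question becomes whether $6\A$, whose guard is $0<x_1<6$, can go
from $(4,0)$ to $(8,9)$ in time $9$.  It can, by taking the edge after
one time unit.
\end{example}

\section{Runs with Integer Endpoints}\label{sec:integer}

Let $\B=\tuple{L,\X,E}$ be a timed automaton with $n$ clocks, and let
$K\ge1$ bound its constants.  We describe the integer points of
$\Reach(\B)$, and then take $\B=m\A$.

\subsection{Regions and Durations}

Two configurations lie in the same \emph{region} if they have the same
location, satisfy the same constraints $x_i\sim k$ for $0\le k\le K$,
and agree on the ordering of the fractional parts of the clocks of
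value at most $K$.  The integer valuations in a region, if there are
any, are thus defined by one constraint $x_i=k$ or $x_i>K$ for each
clock.

The \emph{region graph} has an arc $R\to R'$ whenever some
configuration in $R$ has a transition into $R'$.  The arc is labelled
by the edge taken, or by ``delay''.  Every run projects to a path in
this graph.  We use two classical facts~\cite{AD94}:
\begin{enumerate}
\item[(R1)] There are at most $|L|\,n!\,2^n(2K+2)^n$ regions, and the
  graph can be computed in time polynomial in this number and $|\B|$.
\item[(R2)] For every path starting at $R$ and every configuration
  $q\in R$, some run from $q$ projects to that path.
\end{enumerate}
Write $S=|L|\,(n+1)!\,2^{n+1}(2K+2)^{n+1}$ for the bound in (R1) with
one more clock.  For $Y\subseteq\X$, a \emph{$Y$-run} is a run that
resets no clock outside $Y$.

\begin{lemma}\label{lem:durations}
Given regions $R,R'$ and $Y\subseteq\X$, one can compute in time
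$\poly(|\B|,S)$ a finite union of progressions $D_Y(R,R')$ with the
following property.  For every $q\in R$ and $d\in\Z$, there is a
$Y$-run of duration $d$ from $q$ into $R'$ if and only if
$d\in D_Y(R,R')$.
\end{lemma}

\begin{proof}
Delete the edges that reset a clock outside $Y$.  Add a clock $h$ and,
at each location, a \emph{tick}: a self-loop with guard $h=1$ that
resets $h$.  Extending the configurations of $R$ by $h=0$ gives a
single region $R_\circ$ of the new automaton, and likewise $R'$ gives
$R'_\circ$.

If a run of the new automaton starts and ends with $h=0$, its duration
equals its number of ticks.  Conversely, a $Y$-run of $\B$ of duration
$d\in\N$ becomes such a run when ticks are inserted at times
$1,\ldots,d$.  By (R2), then, $q$ has a $Y$-run of duration $d$ into
$R'$ if and only if the new region graph has a path from $R_\circ$ to
$R'_\circ$ with exactly $d$ ticks.  Read ticks as a letter and all
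other labels as $\varepsilon$, and apply Lemma~\ref{lem:unary}.
\end{proof}

\subsection{Cutting at the Last Resets}

A \emph{schedule} $\sigma$ consists of a list $x_{i_1},\ldots,x_{i_k}$
of distinct clocks, where $0\le k\le n$, and regions
$R_0,\ldots,R_{k+1}$.  We require that $R_0$ has location $\ell$, that
$R_{k+1}$ has location $\ell'$, and that $x_{i_j}=0$ in $R_j$ for
$1\le j\le k$.  For $0\le j\le k$ put
$Y_j=\{x_{i_{j+1}},\ldots,x_{i_k}\}$.  Thus $Y_0$ contains all the
listed clocks and $Y_k$ is empty.

Let $s,\bs u,s',\bs u'$ be integer variables, and abbreviate
\[
  t_0=s,\qquad t_j=u'_{i_j}\ \ (1\le j\le k),\qquad t_{k+1}=s'.
\]
Define $\theta_\sigma(s,\bs u,s',\bs u')$ to be the formula
\begin{multline}\label{eq:theta}
  \tuple{\ell,s-\bs u}\in R_0\ \wedge
  \bigwedge_{x_i\notin Y_0}u'_i=u_i\\
  \wedge\ \bigwedge_{j=0}^{k}\ t_{j+1}-t_j\in D_{Y_j}(R_j,R_{j+1}).
\end{multline}
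Each membership condition can be written without quantifiers, as noted
above.  Let $\theta$ be the disjunction of $\theta_\sigma$ over all
schedules.

\begin{proposition}\label{prop:theta}
The formula $\theta$ defines $\Reach(\B)\cap\Z^m$.
\end{proposition}

\begin{proof}
Let $(s,\bs u,s',\bs u')$ be an integer tuple in $\Reach(\B)$, and
take a witnessing run that starts at time $s$.  List the clocks that
it resets in the order of their last resets, breaking ties
arbitrarily.  For $1\le j\le k$ let $q_j$ be the configuration just
after the last reset of $x_{i_j}$; it occurs at time $u'_{i_j}=t_j$.
Let $q_0$ and $q_{k+1}$ be the first and last configurations, and let
$R_j$ be the region of $q_j$.  This gives a schedule $\sigma$.  The
part of the run from $q_j$ to $q_{j+1}$ is a $Y_j$-run of integer
duration $t_{j+1}-t_j$, and the unlisted clocks keep their timestamps.
By Lemma~\ref{lem:durations}, $\theta_\sigma$ holds.

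Conversely, suppose that some $\theta_\sigma$ holds.  Start at time
$s$ in $q_0=\tuple{\ell,s-\bs u}\in R_0$.  For $j=0,\ldots,k$ in turn,
Lemma~\ref{lem:durations} gives a $Y_j$-run of duration $t_{j+1}-t_j$
from $q_j$ to some $q_{j+1}\in R_{j+1}$.  The concatenation of these
runs ends at time $s'$ in location $\ell'$.  A listed clock $x_{i_j}$
is zero in $q_j$, at time $t_j$, and is not reset afterwards, so its
final timestamp is $t_j=u'_{i_j}$.  An unlisted clock $x_i$ is never
reset, so its final timestamp is $u_i=u'_i$.  Hence the run ends in
$\tuple{\ell',s'-\bs u'}$.
\end{proof}

\begin{example}
The run of $6\A$ in Example~\ref{ex:two} has the following schedule,
for $K=6$.  The list consists of $x_1$.  The regions are
$R_0=\{\tuple{\ell,(4,0)}\}$, $R_1=\{\tuple{\ell',(0,1)}\}$, and the
region $R_2$ at $\ell'$ in which both clocks exceed $6$.  Then
$\theta_\sigma$ says that $s-\bs u=(4,0)$, $u'_2=u_2$, $u'_1-s=1$ and
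$s'-u'_1\ge7$.  The tuple $\widehat{\bs a}$ satisfies these
conditions.
\end{example}

\subsection{Reachability Formula}

It remains to express the map~\eqref{eq:hat} in $\LRZ$.

\begin{theorem}\label{thm:main}
From a timed automaton $\A$ and locations $\ell,\ell'$ one can
compute, in exponential time, an existential $\LRZ$-formula
$\varphi_{\ell,\ell'}$ that defines reachability from $\ell$ to
$\ell'$.  If some clock of $\A$ is never reset, the formula can be
taken to be quantifier-free.
\end{theorem}

\begin{proof}
Let $N\ge1$ bound the constants of $\A$, and let $\theta$ be the
formula of Proposition~\ref{prop:theta} for $\B=m\A$ and $K=mN$.  By
Proposition~\ref{prop:integer},
\begin{equation}\label{eq:key}
  \bs a\in\Reach(\A)\iff\theta(\widehat{\bs a})
  \qquad\text{for all }\bs a\in\R^m.
\end{equation}

Write the duration of a run as $w+\rho$, for a new integer variable
$w$ and real variable $\rho$.  A run that starts at time $0$ and leads
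from $\bs z+\bs r$ to $\bs z'+\bs r'$ is described by the tuple
$\bs a=\bs\zeta+\bs\alpha$, where
\[
  \bs\zeta=(0,-\bs z,w,w-\bs z'),\quad
  \bs\alpha=(0,-\bs r,\rho,\rho-\bs r')
\]
are $m$-tuples of integer terms and of real terms respectively.  Then
$\floor{a_i-a_j}=\zeta_i-\zeta_j+\floor{\alpha_i-\alpha_j}$, so we
only need a case distinction on the last summand.  For each matrix
$c\in\{-3,\ldots,2\}^{m\times m}$, let $\bs b^c$ be the tuple of
integer terms $b^c_i=\sum_{j=1}^m(\zeta_i-\zeta_j+c_{ij})$.  Define
\[
  \psi:=\bigvee_c\Bigl(\theta(\bs b^c)\wedge
     \bigwedge_{i,j}c_{ij}\le\alpha_i-\alpha_j<c_{ij}+1\Bigr).
\]
The inequalities in a disjunct force $\bs b^c=\widehat{\bs a}$.  So
$\psi$ implies $\bs a\in\Reach(\A)$, by~\eqref{eq:key}.  The converse
holds whenever $\bs r,\bs r'\in[0,1)^n$ and $|\rho|<1$.  Indeed, every
$\alpha_i$ then lies in $(-2,1)$, so the numbers
$\floor{\alpha_i-\alpha_j}$ form one of the matrices $c$.

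Every duration can be written as $w+\rho$ with $|\rho|<1$.  Hence
\[
  \varphi_{\ell,\ell'}:=\exists w\,\exists\rho\ \psi
\]
defines reachability from $\ell$ to $\ell'$.  If a clock $x_i$ is
never reset, every run from $\nu$ to $\nu'$ has duration
$\nu'_i-\nu_i$.  In that case we drop the quantifiers and substitute
$z'_i-z_i$ for $w$ and $r'_i-r_i$ for $\rho$, noting that
$|r'_i-r_i|<1$.

For the time bound, we have $S\le2^{\poly(|\A|)}$.  There are at most
$(n+1)!\,S^{n+2}$ schedules, and each $\theta_\sigma$ is computed in
time $\poly(|\A|,S)$.  Finally $\psi$ contains $6^{m^2}$ instances of
$\theta$.  The total time is $2^{\poly(|\A|)}$.
\end{proof}

\section{Conclusion}

After a change of time scale that depends on the two ends of a run,
the region graph with one extra clock determines the whole
reachability relation.  The formula $\psi$ also records the duration
of the run, at no further cost.

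We have not revisited the application to parametric model checking
in~\cite{QSW17}.  Nor does our construction recover the
polynomial-size formulas that Clemente, Hofman and
Totzke~\cite{CHT19} obtain for automata with one clock, since the
region graph is exponential in the bit length of the constants.

\appendix

\subsection{Proof of Lemma~\ref{lem:unary}}\label{app:unary}

The argument is along the lines of Sawa~\cite{Sawa13}.  Remove the
$\varepsilon$-transitions, and let $M$ be the number of states.  List
the singleton $b+0\N$ for each accepted length $b<M$.  For $b<2M^2$
and $1\le p\le M$, list $b+p\N$ if some state lies both on an
accepting path of length $b$ and on a closed path of length $p$.
These conditions can be read off from the Boolean powers of the
adjacency matrix up to exponent $2M^2$.  Every number in a listed
progression is an accepted length, since the closed path can be
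repeated.

Conversely, an accepting path of length $d\ge M$ visits a state $v$
that lies on a closed path of some length $p$ with $1\le p\le M$.
Among the accepting paths through $v$ of length congruent to $d$
modulo $p$, take a shortest one, of length $b\le d$.  Split it at an
occurrence of $v$.  If either part had length at least $Mp$, it would
visit some state at two positions congruent modulo $p$, and deleting
the segment between them would contradict minimality.  So
$b<2Mp\le2M^2$, and $d$ lies in the listed progression $b+p\N$.\qed

\subsection{A Sharper Time Bound}\label{app:bound}

The analysis in~\cite{QSW17} gives a running time polynomial in $|L|$,
$N^n$ and $2^{\poly(n)}$.  This is not needed for
Theorem~\ref{thm:main}, but we can match it by trading two
disjunctions for existential quantifiers.

Identify regions with distinct integers.  For a fixed list of clocks,
quantify integer variables $y_0,\ldots,y_{k+1}$ instead of taking a
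disjunction over $R_0,\ldots,R_{k+1}$.  In~\eqref{eq:theta}, replace
the first conjunct by
$\bigvee_R\bigl(y_0=R\wedge\tuple{\ell,s-\bs u}\in R\bigr)$ and the
$j$-th duration constraint by
\[
  \bigvee_{R,R'}\bigl(y_j=R\wedge y_{j+1}=R'\wedge
     t_{j+1}-t_j\in D_{Y_j}(R,R')\bigr),
\]
where each disjunction ranges over the regions that a schedule allows
in those positions.  There are at most $(n+1)!\le S$ lists, so this
gives an existential formula equivalent to $\theta$ in time
$\poly(|\A|,S)$.

In $\psi$, treat the $c_{ij}$ as existentially quantified integer
variables, each subject to
\[
  \bigvee_{e=-3}^{2}\bigl(c_{ij}=e\wedge
     e\le\alpha_i-\alpha_j<e+1\bigr).
\]
A single instance of $\theta$ then suffices.  The resulting
existential formula is computed in time $\poly(|\A|,S)$, where
$S\le|L|\,(2nN)^{O(n)}$.

\end{document}
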